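\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfu}{\mathfrak{u}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\hS}{\widehat{S}}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
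\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Cotangent bundles in Bott--Samelson varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    Lakshmibai, Ravikumar and Slofstra compactified the cotangent bundle of a
    cominuscule Grassmannian by an affine Schubert variety which is a two-step
    parabolic Bott--Samelson variety. We extend their embedding to varieties of
    incident chains in cominuscule Grassmannians, and show that this extension
    is the largest possible. The cotangent bundle of a smooth projective
    variety is open in a parabolic Bott--Samelson variety of some Kac--Moody
    group if and only if the variety is a product of chain varieties. No
    equivariance is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Lakshmibai found a smooth affine Schubert variety containing the cotangent
bundle of a Grassmannian as a dense open set \cite{La15}, and Lakshmibai,
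Ravikumar and Slofstra did the same for every cominuscule Grassmannian
\cite{LRS15}. For the other flag varieties of type $A$, the embeddings into
affine Schubert varieties constructed in \cite{LSS16,LS17} are not dense. One
does obtain a compactification in type $A$ by using a tower of Grassmann
bundles, built from the loop group, in place of a single Schubert variety. This
construction goes back to Lusztig \cite{Lu81} and Mirkovi\'c and Vybornov
\cite{MV03}, and variants of it underlie the vanishing theorems of Kato
\cite{Ka23} and Grantcharov \cite{Gr26}.

The varieties of \cite{LRS15} and the towers of \cite{MV03} are both
Bott--Samelson varieties, in the parabolic sense recalled below. One might hope
that some Bott--Samelson variety, perhaps of indefinite type, compactifies
$T^*(G/P)$ for every $G$ and $P$. In this paper we find all smooth projective
varieties whose cotangent bundles have such a compactification. Most of them
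are not homogeneous, and most flag varieties outside type $A$ are not among
them.

\subsection{Preliminaries}
Varieties are irreducible and defined over $\C$. Let $\mcG$ be the Kac--Moody
group of a generalized Cartan matrix, not necessarily symmetrizable, with set
of nodes $S$ (see \cite[Chapters VI and VII]{Ku02}). Let $T \subset \mcB$ be
the standard torus and Borel subgroup. We write $\alpha_k$, $s_k$ and
$\omega_k$ for the simple roots, simple reflections and fundamental weights,
and $\supp\beta \subset S$ for the support of an element $\beta$ of the root
lattice. A subset $K \subset S$ determines a parabolic subgroup $\mcP_K$, its
Levi subgroup $G_K$, and a flag variety $\mcX_K := \mcG/\mcP_K$. All base
points are denoted by $e$.

Put $\mcX^k := \mcX_{S \setminus \{k\}}$. For $k \notin K$, the image of $x \in
\mcX_K$ in $\mcX^k$ is the \emph{$k$-vertex} of $x$. A point is determined by
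its vertices. Points of $\mcX^k$ and $\mcX^{k'}$ are \emph{incident} if they
are vertices of a common point of $\mcG/\mcB$.

Let $K_1 \supset J_1 \subset K_2 \supset \cdots \subset K_r \supset J_r$ be
subsets of $S$ of finite type. The associated \emph{Bott--Samelson variety} is
\[
    Z := \mcP_{K_1} \times_{\mcP_{J_1}} \mcP_{K_2} \times_{\mcP_{J_2}} \cdots
    \times_{\mcP_{J_{r-1}}} \mcP_{K_r}/\mcP_{J_r}.
\]
Equivalently, $Z$ consists of the tuples $(x_1,\ldots,x_r) \in \prod
\mcX_{J_i}$ such that $x_{i-1}$ and $x_i$ have the same image in $\mcX_{K_i}$
for all $i$, where $x_0 := e$. It is an iterated Zariski locally trivial bundle
with fibres $\mcP_{K_i}/\mcP_{J_i}$, so it is smooth, projective and rational.
The classical Bott--Samelson varieties are those with $|K_i| = 1$ and $J_i =
\emptyset$. We impose no reducedness condition.

Now let $G_0$ be a simply connected simple group with set of nodes $S_0$. A
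node is \emph{cominuscule} if its simple root has coefficient $1$ in the
highest root. A \emph{cominuscule chain} is a sequence $\bfm =
(m_1,\ldots,m_l)$ of cominuscule nodes with $l \geq 1$ and $m_a \neq m_{a+1}$
for all $a$. Write $P^I$ for the standard parabolic subgroup of $G_0$ which
omits the nodes in $I$. The \emph{chain variety} of $\bfm$ is
\[
    X(\bfm) := \Big\{ (x_1,\ldots,x_l) \in \prod_{a=1}^l G_0/P^{m_a} \;\Big|\;
    x_a \text{ and } x_{a+1} \text{ are incident for } 1 \leq a < l \Big\}.
\]
In type $A$ these are the varieties of sequences of subspaces of given
dimensions, each containing or contained in the next. For instance $X(1,2,1)$
is the blow-up of $\PP^n \times \PP^n$ along the diagonal. Chains of every
length exist in types $A_n$ ($n \geq 2$), $D_n$ and $E_6$.

\subsection{Results for chain varieties}
Take $\mcG$ to be the untwisted affine group of $G_0$, with $S = S_0 \cup
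\{0\}$. Set $m_0 = m_{l+1} = 0$ and $y_0 = e \in \mcX^0$, and define
\[
    Y(\bfm) := \Big\{ (y_1,\ldots,y_{l+1}) \in \prod_{a=1}^{l+1} \mcX^{m_a}
    \;\Big|\; y_a \text{ and } y_{a+1} \text{ are incident for }
    0 \leq a \leq l \Big\}.
\]

\begin{theorem}\label{T:embed}
    For every cominuscule chain $\bfm$, the variety $Y(\bfm)$ is a
    Bott--Samelson variety, and there is a $G_0$-equivariant isomorphism
    $\tilde\mu$ from $T^*X(\bfm)$ onto a dense open subset of $Y(\bfm)$. It
    commutes with the projections to $G_0/P^{m_1}$.
\end{theorem}

When $l = 1$, the variety $Y(\bfm)$ is the Schubert variety $Y$ of
\cite{LRS15}, and we recover the main theorem of that paper. Our main result is
that, up to products, there are no further examples.

\begin{theorem}\label{T:main}
    Let $X$ be a smooth projective variety of positive dimension.
    \begin{enumerate}[(a)]
        \item The variety $T^*X$ is isomorphic to an open subset of a
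            Bott--Samelson variety of some Kac--Moody group if and only if $X$
            is isomorphic to a product of chain varieties.
        \item Suppose that $X$ is not a product of two varieties of positive
            dimension, and that $T^*X$ is open in a Bott--Samelson variety $Z$.
            Then $X \cong X(\bfm)$ and $Z \cong Y(\bfm)$ for some cominuscule
            chain $\bfm$.
    \end{enumerate}
\end{theorem}

The factors in part (a) may come from different simple groups. We do not assume
that any group acts on $X$, or that the embedding respects any fibration. For
flag varieties the answer is as follows, with nodes numbered as in Bourbaki.

\begin{corollary}\label{C:flag}
    Let $P$ be a proper parabolic subgroup of a simple group $G$. Then
    $T^*(G/P)$ is isomorphic to an open subset of a Bott--Samelson variety if
    and only if $G/P$ is isomorphic to a cominuscule Grassmannian, a partial
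    flag variety of type $A$, or one of
    \[
        D_n/P^{1,n}, \qquad D_n/P^{n-1,n}, \qquad E_6/P^{1,6}.
    \]
    For a cominuscule Grassmannian, every such Bott--Samelson variety is
    isomorphic to the Schubert variety $Y$ of \cite{LRS15}.
\end{corollary}

Theorem \ref{T:embed} is proved in Sections \ref{S:fibre} and \ref{S:cotangent}
by writing down $\tilde\mu$. For the converse, Section \ref{S:curves} describes
the torus-stable curves that we need, and Section \ref{S:zero} compares the
tangent and normal bundles of the zero section along them. In Section
\ref{S:class} this comparison forces the subsets $K_i$ and $J_i$ to come from
cominuscule chains. Corollary \ref{C:flag} is proved in Section \ref{S:flag}.
The argument uses the homogeneity of the fibres $\mcP_{K_i}/\mcP_{J_i}$, and we
make no claim about towers of non-homogeneous Schubert varieties.

\subsection{Sources}
The varieties $Y(\bfm)$ are convolutions of minuscule orbits in the affine
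Grassmannian. By Kamnitzer, Webster, Weekes and Yacobi \cite{KWWY14}, they
contain conical symplectic resolutions of weight one as open sets. The minimal
fixed component of such a resolution is Lagrangian (see \cite{BF13,Zi22}), and
Theorem \ref{T:embed} can also be deduced from these two facts. The cases of
cominuscule Grassmannians and of complete flags in type $A$ appear in this
language in \cite{Da22}. The main contribution here is therefore Theorem
\ref{T:main}. Our bookkeeping of tangent weights is a form of the gallery model
\cite{GL05,Da22}. In Lemma \ref{L:colour} we use the graded Krull--Schmidt
argument of \cite{GG82}, the degeneration of cycles of \cite{Hi84}, and
Beauville's idea of splitting $H^1(X,\Omega_X)$ along a splitting of the
tangent bundle \cite{Be00}.

\section{The fibre bundle structure on $Y(\bfm)$}\label{S:fibre}

In this section and the next, $\mcG$ is the untwisted affine group of $G_0$,
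and $\delta$ is its basic imaginary root. For a positive root $\beta$ of $G_0$,
let $b_a(\beta) \in \{0,1\}$ be the coefficient of $\alpha_{m_a}$ in $\beta$.
Thus $b_0(\beta) = b_{l+1}(\beta) = 0$.

\begin{lemma}\label{L:dim}
    The varieties $X(\bfm)$ and $Y(\bfm)$ are Bott--Samelson varieties, with
    \begin{equation}\label{E:dim}
        \dim X(\bfm) = \#\{ (a,\beta) \mid b_{a-1}(\beta) = 0,\ b_a(\beta) = 1 \}
    \end{equation}
    and $\dim Y(\bfm) = 2 \dim X(\bfm)$.
\end{lemma}
\begin{proof}
    Put $K_a = S \setminus \{m_{a-1}\}$ and $J_a = S \setminus \{m_{a-1},m_a\}$
    for $1 \leq a \leq l+1$. A point of $\mcX_{J_a}$ is an incident pair
    $(y_{a-1},y_a)$, so these subsets define $Y(\bfm)$. Their intersections
    with $S_0$ define $X(\bfm)$, which gives \eqref{E:dim}.

    Every $\alpha_{m_a}$ has coefficient $1$ in $\delta$. Hence the positive
    roots supported on $K_a$ are the roots $\beta$ with $b_{a-1}(\beta) = 0$
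    and the roots $\delta - \beta$ with $b_{a-1}(\beta) = 1$. Such a root
    involves $\alpha_{m_a}$ exactly when $b_a(\beta) \neq b_{a-1}(\beta)$. Each
    sequence $b_0(\beta),\ldots,b_{l+1}(\beta)$ rises as often as it falls, so
    $\dim Y(\bfm)$ is twice the number \eqref{E:dim}.
\end{proof}

\section{The cotangent bundle}\label{S:cotangent}

The loop group $G_0(\C[z,z^{-1}])$ and the loop rotations act on the flag
varieties of $\mcG$ \cite[Chapter XIII]{Ku02}. Identify $G_0/P^m$ with $G_0 e
\subset \mcX^m$. Given $x \in X(\bfm)$, put $x_0 = x_{l+1} = e \in \mcX^0$. Let
$\mfp_a$ be the stabilizer of $x_a$ in $\mfg_0 := \Lie G_0$, and let $\mfu_a$
be its nilradical. Each $\mfu_a$ is abelian, and $\mfu_0 = \mfu_{l+1} = 0$.
Since $\alpha_{m_a}$ has coefficient $1$ in $\delta$, the stabilizer of $x_a$
in the loop algebra is
\begin{equation}\label{E:stab}
    z^{-1}\mfu_a \oplus \mfp_a \oplus z\,\mfg_0[z].
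\end{equation}

The incident pairs in $G_0/P^{m_a} \times G_0/P^{m_{a+1}}$ form one
$G_0$-orbit. Therefore $T_xX(\bfm)$ consists of the elements $(\xi_a)$ of
$\bigoplus_{a=1}^l \mfg_0/\mfp_a$ with $\xi_a \equiv \xi_{a+1}$ modulo $\mfp_a
+ \mfp_{a+1}$ for $1 \leq a < l$. Dualizing with the Killing form gives
\[
    T^*_xX(\bfm) = (\mfu_1 \oplus \cdots \oplus \mfu_l)/W_x,
\]
where $W_x$ is spanned by the vectors $(0,\ldots,w,-w,\ldots,0)$ with $w \in
\mfu_a \cap \mfu_{a+1}$ in position $a$. For $u \in \mfu_1 \oplus \cdots \oplus
\mfu_l$, set $g_0 = 1$ and
\[
    g_a = \exp(z^{-1}u_1) \cdots \exp(z^{-1}u_a), \qquad
    \mu(x,u) = (g_0x_1,\, g_1x_2,\, \ldots,\, g_lx_{l+1}).
\]

\begin{lemma}\label{L:mu}
    The map $\mu$ induces a morphism $\tilde\mu : T^*X(\bfm) \to Y(\bfm)$,
    whose differential is injective along the zero section.
\end{lemma}
\begin{proof}
    Write $y_a = g_{a-1}x_a$. By \eqref{E:stab} we also have $y_a = g_ax_a$ for
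    $a \leq l$. Thus $(y_a,y_{a+1}) = g_a(x_a,x_{a+1})$ is an incident pair,
    and $\mu(x,u) \in Y(\bfm)$. Replacing $(u_a,u_{a+1})$ by
    $(u_a+w,u_{a+1}-w)$ changes no $g_b$ other than $g_a$, because $\mfu_a$ and
    $\mfu_{a+1}$ are abelian. Each $y_b$ has an expression not involving $g_a$,
    so $\mu$ descends to $T^*X(\bfm)$.

    The map $\tilde\mu$ intertwines dilation by $t \in \C^*$ with the rotation
    $z \mapsto t^{-1}z$, and it embeds the zero section. So it is enough to
    check injectivity of the differential on the fibre directions. Put
    $\sigma_a = u_1 + \cdots + u_a$ and $\sigma_0 = 0$. By \eqref{E:stab}, the
    differential kills $u$ if and only if $\sigma_a \in \mfu_{a+1}$ for $1 \leq
    a \leq l$. In that case $\sigma_l = 0$, and $\sigma_a = \sigma_{a-1} + u_a$
    lies in $\mfu_a \cap \mfu_{a+1}$. Since $u_a = \sigma_a - \sigma_{a-1}$, it
    follows that $u \in W_x$.
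\end{proof}

\begin{proof}[Proof of Theorem \ref{T:embed}]
    By Lemmas \ref{L:dim} and \ref{L:mu}, the map $\tilde\mu$ is \'etale along
    the zero section. A non-empty closed subset of a vector bundle which is
    stable under dilation meets the zero section, so $\tilde\mu$ is \'etale
    everywhere. The pairs of distinct points with the same image then form a
    closed dilation-stable subset of $T^*X(\bfm) \times T^*X(\bfm)$. This
    subset misses the zero section, so it is empty. Hence $\tilde\mu$ is an
    open embedding. The formula shows that it is $G_0$-equivariant and that
    $y_1 = x_1$.
\end{proof}

\section{Curves in Bott--Samelson varieties}\label{S:curves}

From now on $\mcG$ is arbitrary and $Z$ is any Bott--Samelson variety. The
group $\mcB$ acts on $Z$ through a connected solvable algebraic group, and its
only fixed point is $e = (e,\ldots,e)$.

We call the indices $1,\ldots,r$ \emph{steps}. Deleting the steps with $K_i =
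J_i$ and subdividing the others does not change $Z$, so we assume that $K_i =
J_i \sqcup \{k_i\}$. Let $D_i$ be the connected component of $K_i$ containing
$k_i$, and let $\theta_i$ be its highest root. We say that a positive root
$\beta$ \emph{departs} at step $i$, or that $(i,\beta)$ is a \emph{departure},
if
\[
    k_i \in \supp\beta \subset D_i.
\]
These roots are the weights of $T^*_e(\mcP_{K_i}/\mcP_{J_i})$. Let $I(i,\beta)$
be the longest interval of steps starting at $i$ such that $\supp\beta
\not\subset K_t$ for all of its elements $t > i$. The intervals of different
departures of one root are disjoint. Moreover,
\begin{equation}\label{E:cover}
    \begin{gathered}
    \text{if } \supp\beta \subset K_i \text{ and } \supp\beta \not\subset J_t
    \text{ with } t \geq i, \\
    \text{then } t \in I(h,\beta) \text{ for a departure } (h,\beta)
    \text{ with } h \geq i.
    \end{gathered}
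\end{equation}
Indeed, take for $h$ the last step in $[i,t]$ with $\supp\beta \subset K_h$. We
abbreviate $I(i,\alpha_{k_i})$ to $I(i)$.

Let $p_i(x) \in \mcX^{k_i}$ be the $k_i$-vertex of $x_i$. If $k \notin K_t$
then $x_{t-1}$ and $x_t$ have the same $k$-vertex. So $p_i(x)$ is the
$k_i$-vertex of $x_t$ for all $t \in I(i)$, and every vertex of every $x_t$ is
either $e$ or one of the $p_i(x)$. In particular the map $(p_1,\ldots,p_r)$ is
injective.

The finite-dimensional group $G_{K_i}$ acts on $\{x \in Z \mid x_i \in
G_{K_i}e\}$ by
\begin{equation}\label{E:act}
    g \cdot x = (x_1,\ldots,x_{i-1},gx_i,\ldots,gx_r).
\end{equation}
Differentiating at $e$ gives a map $\rho_i : \Lie G_{K_i} \to T_eZ$ which is
equivariant for $\mcB \cap G_{K_i}$. Fix root vectors $E_\beta$ and $F_\beta$
of weights $\pm\beta$, and put $v_{i,\beta} := \rho_i(F_\beta)$ for each
departure. The tower structure shows that the $v_{i,\beta}$ form a basis of
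$T_eZ$. If $\nu$ is any positive root supported on $K_i$, then
\begin{equation}\label{E:first}
    \rho_i(F_\nu) = v_{t,\nu}, \quad \text{where $t$ is the first step $\geq i$
    at which $\nu$ departs,}
\end{equation}
provided that there is such a step. This holds because $\supp\nu \subset J_h$
for $i \leq h < t$.

Let $\beta$ be a root which departs at some step. Let $G_\beta$ be the rank one
subgroup with roots $\pm\beta$, and let $T_\beta$ be the identity component of
$\ker\beta \subset T$. Choose $g_h \in G_\beta$ for each departure $(h,\beta)$.
Set $x_t = g_he$ if $t \in I(h,\beta)$, and $x_t = e$ if $t$ lies in none of
these intervals. This defines a point of $Z$, since $G_\beta \subset
\mcP_{K_t}$ whenever $t$ begins an interval or immediately follows one. Such
points form a subvariety
\[
    Z_\beta = \prod_h C_{h,\beta}, \qquad C_{h,\beta} \cong \PP^1,
\]
where $C_{h,\beta}$ is the curve through $e$ obtained by varying $g_h$ alone.
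We write $C_i$ for $C_{i,\alpha_{k_i}}$. We use the coordinates $z_h$ on
$Z_\beta$ given by $g_h = \exp(z_hF_\beta)$, and we let $\tau_{h,\beta} \in
T_eZ$ be the vector $\partial/\partial z_h$.

\begin{lemma}\label{L:curves}
    Let $(i,\beta)$ be a departure.
    \begin{enumerate}[(a)]
        \item We have $v_{i,\beta} = \sum_{h \geq i} \tau_{h,\beta}$. Thus the
            vectors $\tau_{i,\beta}$, over all departures, also form a basis of
            $T_eZ$.
        \item $Z_\beta$ is the component through $e$ of the fixed locus of
            $T_\beta$.
        \item The degree of $L_t := p_t^*\mcO(1)$ on $C_{i,\beta}$ is
            $\langle \omega_{k_t},\beta^\vee \rangle$ if $t \in I(i,\beta)$,
            and is zero otherwise. In particular $L_t \cdot C_i$ is $1$ if $t =
            i$ and $0$ if $t \neq i$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    Part (a) follows from \eqref{E:cover}. The variety $Z_\beta$ is fixed by
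    $T_\beta$, and its tangent space is the whole weight space $(T_eZ)_{-\beta}
    = (T_eZ)^{T_\beta}$, which proves (b). For (c), the restriction of $p_t$ to
    $C_{i,\beta}$ is $g \mapsto ge$ if $t \in I(i,\beta)$, and is constant
    otherwise.
\end{proof}

\section{The zero section}\label{S:zero}

In this section and the next, $X$ is a smooth projective variety of positive
dimension and $T^*X$ is an open subset of $Z$. We identify $X$ with the zero
section, so its normal bundle $N$ is isomorphic to $\Omega_X$.

Since $Z$ is rational, $X$ is unirational and has no non-zero holomorphic forms
of positive degree. Hence $H^0(X,N) = 0$, and every vector field on $Z$ is
tangent to $X$. It follows that $X$ is $\mcB$-stable, and so $e \in X$ by
Borel's fixed point theorem. The open set $T^*X$ is not assumed to be stable,
even under $T$.

\begin{lemma}\label{L:coord}
    The component $X_\beta$ of $X \cap Z_\beta$ through $e$ is the product of
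    some of the curves $C_{h,\beta}$.
\end{lemma}
\begin{proof}
    Average the Euler vector field of $T^*X$ over the maximal compact subgroup
    of $T$. The result is an invariant holomorphic vector field $\eta$ on a
    Euclidean neighbourhood of $X$. It vanishes on $X$, and its linearization
    at $e$ induces the identity on $N_e$. So the kernel of this linearization
    is $T_eX$.

    By invariance and Lemma \ref{L:curves}(b), $\eta$ is tangent to $Z_\beta$.
    All the coordinates $z_h$ have the same non-zero weight, so
    \begin{equation}\label{E:linear}
        \eta|_{Z_\beta} = \sum_{h,j} a_{hj} z_j \frac{\partial}{\partial z_h}
    \end{equation}
    near $e$, for some constants $a_{hj}$. By analytic continuation this holds
    on a connected neighbourhood of $X_\beta$ in $Z_\beta$. Let $V = T_eX \cap
    T_eZ_\beta$ be the kernel of the matrix $(a_{hj})$. As a component of
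    $X^{T_\beta}$, the variety $X_\beta$ is smooth of dimension $\dim V$. It
    lies in the zero set of $\eta$, so it is the closure of the linear subspace
    $V$ of the coordinate chart.

    Suppose that $z_j$ does not vanish identically on $V$. Then $X_\beta$ meets
    the divisor $z_j = \infty$, so \eqref{E:linear} has no pole along it. This
    means that $a_{hj} = 0$ for $h \neq j$. Since this is true for every such
    $j$, the $j$th equation of $V$ restricts on $V$ to $a_{jj}z_j = 0$. Thus
    $a_{jj} = 0$ as well, and $V$ contains the $j$th coordinate axis. Hence $V$
    is a coordinate subspace.
\end{proof}

Call a departure $(i,\beta)$ \emph{tangent} if $C_{i,\beta} \subset X$. Call a
step $i$ \emph{active} if $C_i \subset X$, and \emph{passive} otherwise. By
Lemma \ref{L:coord}, the vectors $\tau_{i,\beta}$ of the tangent departures
form a basis of $T_eX$. So Lemma \ref{L:curves}(a) gives
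\begin{equation}\label{E:later}
    v_{i,\beta} \in T_eX \iff \text{every departure } (h,\beta) \text{ with }
    h \geq i \text{ is tangent.}
\end{equation}

In the next lemma we identify each factor of a product with its slice
through~$e$.

\begin{lemma}\label{L:colour}
    There are a $\mcB$-equivariant decomposition $X = \prod_c X_c$ into factors
    of positive dimension, and characters $\delta_c$ of $T$, with the following
    properties.
    \begin{enumerate}[(a)]
        \item $N = \bigoplus_c N_c$, where $N_c$ is $\mcB$-stable and is
            $T$-equivariantly isomorphic to $\pr_c^*\Omega_{X_c} \otimes
            \C_{-\delta_c}$.
        \item If $(i,\beta)$ is tangent, then $C_{i,\beta}$ lies in one factor
            $X_c$. We call $c$ the \emph{colour} of $(i,\beta)$. The colour of
            an active step $i$ is that of $(i,\alpha_{k_i})$.
        \item The map $p_t|_X$ is constant if $t$ is passive, and factors
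            through $\pr_c$ if $t$ is active of colour $c$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    We first split the tangent bundle. A $T$-equivariant bundle $\mcE$ on $X$
    with no non-trivial equivariant splitting is indecomposable. Otherwise the
    semisimple quotient of $\End\mcE$, on which $T$ acts by inner
    automorphisms, would contain a non-trivial invariant idempotent, and this
    would lift to $(\End\mcE)^T$. If two indecomposable equivariant bundles are
    isomorphic, then some $T$-eigenvector is an isomorphism between them, since
    the non-invertible maps form a linear subspace. By the Krull--Schmidt
    theorem for vector bundles \cite{At56}, we obtain $T$-equivariant
    decompositions
    \[
        T_X = \bigoplus_c \mcE_c, \qquad N = \bigoplus_c N_c, \qquad
        N_c \cong \mcE_c^* \otimes \C_{-\delta_c}.
    \]
    Taking $T_\beta$-invariants gives a splitting of the tangent bundle of
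    $X_\beta$. All endomorphisms of the tangent bundle of a product of
    projective lines are diagonal. So each curve $C_{i,\beta} \subset X$ is
    everywhere tangent to a single $\mcE_c$, and we give it the colour $c$.

    Next we show that the active curves $C_i$ span the numerical classes of
    curves on $X$. By Borel's theorem applied to the Chow variety, every curve
    is algebraically equivalent to a sum of $\mcB$-stable irreducible curves
    $\Gamma$. Such a curve contains $e$, and maps finitely onto a Schubert
    curve in some $\mcX_{J_t}$. It is therefore fixed pointwise by $T_\alpha$
    for a simple root $\alpha$. Hence $\Gamma \subset X_\alpha$, which is a
    product of active curves. Since $H^{2,0}(X) = 0$, we conclude that a class
    in $H^2(X,\C) = H^1(X,\Omega_X)$ is determined by its degrees on the active
    curves.

    Now $H^1(X,\Omega_X) = \bigoplus_c H^1(X,\mcE_c^*)$, and the summand
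    indexed by $c$ has degree zero on curves of any other colour. By Lemma
    \ref{L:curves}(c), the class $c_1(L_t|_X)$ is zero if $t$ is passive, and
    lies in $H^1(X,\mcE_c^*)$ if $t$ is active of colour $c$. In the first case
    $p_t|_X$ is constant. Let $\phi_c$ be the product of the maps $p_t|_X$ over
    the active steps of colour $c$, and let $X_c$ be the normalization of its
    image. If $n_c$ is the rank of $\mcE_c$, then the $(n_c+1)$st power of any
    class in $H^1(X,\mcE_c^*)$ vanishes. Hence $\dim X_c \leq n_c$. The map $X
    \to \prod X_c$ is injective, because $(p_1,\ldots,p_r)$ is. So $\dim X_c =
    n_c$, and the map is an isomorphism by Zariski's main theorem. It is
    $\mcB$-equivariant and satisfies (c). A curve of colour $c$ is contracted
    by $\phi_{c'}$ for $c' \neq c$, which gives (b).

    By (b), the bundles $\mcE_c$ and $\pr_c^*T_{X_c}$ have the same fibre at
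    $e$. The factors have no non-zero holomorphic $1$-forms. So by the
    K\"unneth formula there are no non-zero maps between $\pr_c^*T_{X_c}$ and
    $\pr_{c'}^*T_{X_{c'}}$ for $c \neq c'$, or between their duals. The
    projection of $T_X$ onto $\mcE_c$ is therefore block diagonal, with blocks
    of constant rank, and so $\mcE_c = \pr_c^*T_{X_c}$. Finally, $b^*N_c \cong
    N_c$ for $b \in \mcB$, so the same vanishing shows that $\mcB$ preserves
    $N_c$.
\end{proof}

Let $(i,\beta)$ be a tangent departure of colour $c$. Then $\beta - \delta_c$
is a weight of $N_e$, so $\delta_c - \beta$ is a positive root. Also, Lemmas
\ref{L:curves}(c) and \ref{L:colour}(c) show that
\begin{equation}\label{E:active}
    t \in I(i,\beta) \text{ and } k_t \in \supp\beta
    \quad\Longrightarrow\quad t \text{ is active of colour } c.
\end{equation}
This applies in particular to $t = i$. Let $\lambda_{i,\beta}$ be the linear
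functional
\[
    T_eZ \to N_e \to N_{c,e} \cong T_e^*X_c \to \C,
\]
where the last map is evaluation on $\tau_{i,\beta}$. The functionals of colour
$c$ form a basis of $N_{c,e}^*$. Finally, for any weight $\nu$ let $d(\nu)$ be
the number of steps in $I(i,\beta)$ at which $\nu$ departs, and put
\[
    M(\nu) := d(\nu) - d(s_\beta\nu).
\]

\begin{lemma}\label{L:balance}
    Let $(i,\beta)$ be tangent of colour $c$, and write $\delta = \delta_c$.
    \begin{enumerate}[(a)]
        \item If $\lambda_{i,\beta}(v_{j,\nu}) \neq 0$, then $\nu = \delta -
            \beta$ and $j \in I(i,\beta) \setminus \{i\}$.
        \item $M(\delta - \nu) = M(\nu)$ for every weight $\nu$. In particular
            $M(\delta - \beta) = 1$.
        \item $\langle \delta,\beta^\vee \rangle = 0$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    Write $C = C_{i,\beta}$. The first assertion of (a) follows by comparing
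    weights. Up to a scalar, $\lambda_{i,\beta}$ is the fibre at $e$ of a
    bundle map $T_Z|_C \to \Omega_C \cong \mcO(-2)$. So it kills every vector
    which extends to a section of $T_Z|_C$. If $j = i$ or $j \notin
    I(i,\beta)$, then $x_j \in G_{K_j}e$ for all $x \in C$, and the action
    \eqref{E:act} of $G_{K_j}$ extends $v_{j,\nu}$ to such a section.

    Let $e'$ be the other $T$-fixed point of $C$. Its entries are $s_\beta e$
    on $I(i,\beta)$ and $e$ elsewhere. So the weights of $T^*_{e'}Z$ are
    obtained from those of $T^*_eZ$ by applying $s_\beta$ to the departures in
    $I(i,\beta)$. Thus $M(\nu)$ is the multiplicity of $\nu$ in $T_e^*Z$ minus
    its multiplicity in $T_{e'}^*Z$. Now compute this difference with Lemma
    \ref{L:colour}(a). The colours other than $c$ contribute nothing, since $C
    \subset X_c$. At both points, the weights of $N_c^*$ are obtained from
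    those of $\Omega_{X_c}$ by $\nu \mapsto \delta - \nu$. This proves (b).

    On the line $\Q\beta$, the only non-zero values of $M$ are $M(\pm\beta) =
    \pm 1$. By (b), its only non-zero values on $\delta + \Q\beta$ are
    $M(\delta \mp \beta) = \pm 1$. The reflection $s_\beta$ preserves this line
    and changes the sign of $M$. Hence $s_\beta(\delta - \beta) = \delta +
    \beta$, which is (c).
\end{proof}

\section{The classification}\label{S:class}

Each $\delta_c$ is a sum of two positive roots. Put $\hS_c := \supp\delta_c$.
We will see that $\hS_c$ and $\delta_c$ behave like an extended Dynkin diagram
and its basic imaginary root. In the next two lemmas $i$ is an active step of
colour $c$, and we write
\[
    m = k_i, \qquad \alpha = \alpha_m, \qquad \delta = \delta_c.
\]
The functions $d$ and $M$ are those of the departure $(i,\alpha)$. Recall that
$s_m\delta = \delta$, and that $m \notin K_t$ for $t \in I(i) \setminus \{i\}$.

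\begin{lemma}\label{L:inner}
    Let $\nu$ be a positive root supported on $D_i \setminus \{m\}$, with
    $\langle \nu,\alpha^\vee \rangle < 0$. Then $\delta - \nu$ or $\delta -
    s_m\nu$ is a positive root. If $v_{t,\nu} \notin T_eX$ for some departure
    $(t,\nu)$ with $t \in I(i)$, then $\delta - s_m\nu$ is a positive root.
\end{lemma}
\begin{proof}
    Write $s_m\nu = \nu + q\alpha$ with $q > 0$. This root departs at $i$. If
    $\nu$ does not depart in $I(i)$, then $M(\delta - \nu) = M(\nu) \neq 0$. So
    $\delta - \nu$ or its reflection $\delta - s_m\nu$ departs at some step,
    and we are done. Otherwise let $t > i$ be the first step of $I(i)$ at which
    $\nu$ departs. By \eqref{E:later}, the hypothesis of the last assertion
    holds if and only if it holds for this $t$.

    Suppose that $v_{t,\nu} \notin T_eX$. Then $\lambda_{h,\beta}(v_{t,\nu})
    \neq 0$ for a tangent departure $(h,\beta)$ of some colour $c'$. By Lemma
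    \ref{L:balance}(a), we have $\beta = \delta_{c'} - \nu$ and $t \in
    I(h,\beta)$. By \eqref{E:first}, the vector $v_{t,\nu}$ is a non-zero
    multiple of $E_\alpha^q v_{i,s_m\nu}$. The projection $T_eZ \to N_{c',e}$
    is $\mcB$-equivariant and does not kill $v_{t,\nu}$, so it does not kill
    $v_{i,s_m\nu}$. Hence $\delta_{c'} - s_m\nu = \beta - q\alpha$ is a weight
    of $T_e^*X_{c'}$, and so is a positive root. In particular $m \in
    \supp\beta \subset K_h$. Since $h \leq t$ and $t \in I(i)$, this forces $h
    \leq i$. Thus $i \in I(h,\beta)$, and \eqref{E:active} gives $c' = c$. So
    $\delta - s_m\nu$ is a positive root.

    Suppose instead that $v_{t,\nu} \in T_eX$. Then $(t,\nu)$ is tangent of
    some colour $c'$, and it is enough to show that $c' = c$. If not, then
    $C_i$ and $C_{t,\nu}$ lie in different factors of $X$. By Lemma
    \ref{L:colour}(c), there is then a $T$-fixed point $x \in X$ with $p_i(x) =
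    s_me$ and $p_t(x) = s_\nu e$. Both are vertices of $x_t = we$, for some $w$
    in the Weyl group. Writing $k = k_t \neq m$, we get $w\omega_m =
    s_m\omega_m$ and $w\omega_k = s_\nu\omega_k$. Hence
    \[
        \langle \omega_m, w^{-1}\alpha^\vee \rangle = -1, \qquad
        \langle \omega_k, w^{-1}\alpha^\vee \rangle
        = q \langle \omega_k,\nu^\vee \rangle > 0.
    \]
    This is impossible, since a coroot cannot have coefficients of both signs.
\end{proof}

\begin{lemma}\label{L:support}
    The coefficient of $\alpha$ in $\delta$ is $1$, and $D_i \subsetneq \hS_c$.
\end{lemma}
\begin{proof}
    Let $\gamma = \delta - \alpha$. By Lemma \ref{L:balance}, we have $\langle
    \gamma,\alpha^\vee \rangle = -2$ and $d(\gamma) = d(\gamma + 2\alpha) + 1$.
    If $m \in \supp\gamma$, then $\gamma$ can depart in $I(i)$ only at $i$, and
    in that case $\gamma + 2\alpha$ departs there too. This contradicts the
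    equation, so $m \notin \supp\gamma$.

    Lemma \ref{L:inner} applies to the highest root of each component of $D_i
    \setminus \{m\}$, and shows that $D_i \subset \hS_c$. If equality held, it
    would also apply to $\gamma$. By Lemma \ref{L:balance}(a), the non-zero
    functional $\lambda_{i,\alpha}$ is non-zero on some $v_{t,\gamma}$ with $t
    \in I(i)$, so $v_{t,\gamma} \notin T_eX$. Then $\delta - s_m\gamma =
    -\alpha$ would be a positive root, which is absurd.
\end{proof}

\begin{lemma}\label{L:partner}
    Let $(i,\beta)$ be a tangent departure of colour $c$.
    \begin{enumerate}[(a)]
        \item The root $\delta_c - \beta$ departs exactly once in $I(i,\beta)$.
            Call this departure the \emph{partner} of $(i,\beta)$. Taking
            partners is a bijection from the tangent departures to the
            non-tangent ones.
        \item Every departure $(t,\nu)$ with $t \geq i$ and $\nu \leq \beta$ is
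            tangent.
        \item If $j \geq i$ is passive, then $k_j \notin \supp\beta$.
        \item If $\beta = \alpha_m$ is simple, then its partner has the form
            $(j,\theta_j)$, with $j > i$ and $D_j = \hS_c \setminus \{m\}$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    Write $\delta = \delta_c$. A root whose support contains $\hS_c$ cannot
    depart in $I(i,\beta)$. At $i$ this is Lemma \ref{L:support}, and at later
    steps it holds because $\supp\beta \subset \hS_c$. So $d(\delta + \beta) =
    0$, and $d(\delta - \beta) = 1$ by Lemma \ref{L:balance}.

    By Lemma \ref{L:balance}(a), the functional $\lambda_{i,\beta}$ is now
    non-zero on exactly one vector of the basis $(v_{t,\nu})$, namely that of
    the partner. These functionals are independent and have common kernel
    $T_eX$. So distinct tangent departures have distinct partners, and $T_eX$
    is spanned by the $v_{t,\nu}$ for which $(t,\nu)$ is not a partner. The
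    coefficient of $v_{t,\nu}$ in $\tau_{t,\nu}$ is $1$, so a tangent departure
    $(t,\nu)$ is not a partner and has $v_{t,\nu} \in T_eX$. Exactly half of
    the departures are tangent, and (a) follows.

    The subspace $\rho_i^{-1}(T_eX)$ contains $F_\beta$ and is stable under
    $\mcB \cap G_{K_i}$. Comparable positive roots of a finite root system are
    joined by a sequence of roots whose successive differences are simple. So
    this subspace contains $F_\nu$ for all positive $\nu \leq \beta$. Part (b)
    now follows from \eqref{E:first} and \eqref{E:later}.

    If $j \geq i$ and $k_j \in \supp\beta$, then $j \in I(h,\beta)$ for some $h
    \geq i$ by \eqref{E:cover}. The departure $(h,\beta)$ is tangent by (b), so
    $j$ is active by \eqref{E:active}. This proves (c).

    For (d), let $(j,\gamma)$ be the partner, so that $\gamma = \delta -
    \alpha_m$ has support $\hS_c \setminus \{m\}$. We have $j > i$, so $m
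    \notin D_j$. Since $\theta_j \geq \gamma$, it follows that $\langle
    \theta_j,\alpha_m^\vee \rangle \leq -2$, and the support of $s_m\theta_j$
    contains $\hS_c$. Hence $M(\theta_j) = d(\theta_j) \neq 0$. By Lemma
    \ref{L:balance}(b), $\delta - \theta_j = \alpha_m - (\theta_j - \gamma)$ is
    a root. Its coefficients cannot have both signs, so $\theta_j = \gamma$.
\end{proof}

For an active step $i$, let $i^* \in I(i)$ be the step $j$ of Lemma
\ref{L:partner}(d). The map $i \mapsto i^*$ is injective, and $i^* > i$. So the
steps are partitioned into maximal sequences $i_1, i_2 = i_1^*, i_3 = i_2^*,
\ldots$, each ending at a passive step. We call these sequences \emph{walks}.

\begin{prop}\label{P:walk}
    For each colour $c$ there is a node $o_c \in \hS_c$ such that $S_c := \hS_c
    \setminus \{o_c\}$ is connected of finite type, $\delta_c - \alpha_{o_c}$
    is its highest root, and $\delta_c$ vanishes on its coroots. Every walk
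    $i_1 < \cdots < i_{l+1}$ has $l \geq 1$, and for some colour $c$ it
    satisfies the following.
    \begin{enumerate}[(a)]
        \item The steps $i_1,\ldots,i_l$ have colour $c$, their nodes $m_a :=
            k_{i_a}$ form a cominuscule chain in $S_c$, and $k_{i_{l+1}} = o_c$.
        \item $D_{i_1} = S_c$, and $D_{i_{a+1}} = \hS_c \setminus \{m_a\}$ for
            $1 \leq a \leq l$.
        \item The departure $(i_1,\theta_{i_1})$ is tangent.
    \end{enumerate}
\end{prop}
\begin{proof}
    Let $j$ be a passive step, and put $o = k_j$. Then $(j,\alpha_o)$ is the
    partner of a tangent departure $(i,\theta)$ of some colour $c$, and $\delta
    := \delta_c = \alpha_o + \theta$. By Lemma \ref{L:partner}(c), we have
    $\supp\theta = \hS_c \setminus \{o\}$. Since $\supp\theta \subset D_i
    \subsetneq \hS_c$, this set is $D_i$.

    We claim that $\theta = \theta_i$. Let $m = k_i$. The roots $\nu$ with
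    $\alpha_m \leq \nu \leq \theta$ span the root lattice of $D_i$, so their
    coroots span its coroot space. By Lemma \ref{L:partner}(b) and
    \eqref{E:active}, they give tangent departures of colour $c$ at $i$. Hence
    $\delta$ vanishes on the coroots of $D_i$, by Lemma \ref{L:balance}(c).
    Thus $\langle \theta,\alpha_k^\vee \rangle = -\langle
    \alpha_o,\alpha_k^\vee \rangle \geq 0$ for $k \in D_i$. If $\theta \neq
    \theta_i$, then $D_i$ has two root lengths and $\theta$ is its highest
    short root. In this case $\delta - \theta_i = \alpha_o - (\theta_i -
    \theta)$ is not a root. The Weyl group of $D_i$ fixes $\delta$, so $\delta
    - \nu$ is not a root for any long root $\nu$ of $D_i$. In particular
    $\alpha_m$ is short. Then some component of $D_i \setminus \{m\}$ contains
    a long simple root, and its highest root $\nu$ is long. Since $s_m\nu$ is
    also long, this contradicts Lemma \ref{L:inner}. The claim follows.

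    Now $(i,\theta_i)$ is tangent, so it is not a partner, and $i$ is the first
    step $i_1$ of a walk. Suppose that $i_a \in I(i,\theta)$ is active of
    colour $c$ with $m_a \in D_i$, as is true for $a = 1$. Since $m_a \in
    \supp\theta$, we have $i_{a+1} \in I(i_a) \subset I(i,\theta)$. By Lemma
    \ref{L:partner}(d), $D_{i_{a+1}} = \hS_c \setminus \{m_a\}$. If the node of
    $i_{a+1}$ lies in $D_i$, then $i_{a+1}$ is active of colour $c$ by
    \eqref{E:active}, and we continue. Otherwise this node is $o$, and $i_{a+1}
    = j$ because $\alpha_o$ departs only once in $I(i,\theta)$. So the walk
    starting at $i$ is the walk ending at $j$. By Lemma \ref{L:support}, each
    $\alpha_{m_a}$ has coefficient $1$ in $\theta$, so $m_a$ is cominuscule.

    Every colour occurs on some active step, and so on some walk. It remains to
    show that $o$ depends only on $c$. Take the above walk to be the one of
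    colour $c$ which starts first. The last node of any other walk of colour
    $c$ lies in $\hS_c$, and lies outside $\supp\theta$ by Lemma
    \ref{L:partner}(c). Hence it is $o$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
    A product of two Bott--Samelson varieties is a Bott--Samelson variety for
    the disjoint union of the diagrams: follow the subsets $K_i \supset J_i$ of
    the first by the subsets $J_r \cup K'_i \supset J_r \cup J'_i$ obtained
    from the second. So one direction of (a) follows from Theorem
    \ref{T:embed}.

    Conversely, suppose that $T^*X$ is open in $Z$, and fix a colour $c$. By
    Proposition \ref{P:walk} and Lemma \ref{L:partner}(b) and (c), a departure
    at an active step of colour $c$ is tangent if and only if its root is
    supported on $S_c$. Comparing Proposition \ref{P:walk}(b) with
    \eqref{E:dim}, we find that
    \begin{equation}\label{E:count}
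        \dim X_c = \sum \dim X(\bfm),
    \end{equation}
    where the sum is over the walks of colour $c$ and $\bfm$ is the chain of
    the walk.

    Let $T'$ be the identity component of $\bigcap_{k \in S_c} \ker\alpha_k$.
    It acts trivially on $T_eX_c$, and hence on $X_c$. The points of $Z$ with
    all entries in $G_{S_c}e$ form the Bott--Samelson variety of $G_{S_c}$ for
    the subsets $K_i \cap S_c$ and $J_i \cap S_c$. This variety is fixed by
    $T'$ and has tangent space $(T_eZ)^{T'}$. So it is the component of
    $Z^{T'}$ through $e$, and it contains $X_c$.

    Let $x \in X_c$, and let $i_1 < \cdots < i_{l+1}$ be a walk of colour $c$.
    Since $i_{a+1} \in I(i_a)$, both $p_{i_a}(x)$ and $p_{i_{a+1}}(x)$ are
    vertices of $x_{i_{a+1}} \in G_{S_c}e$. Hence
    $(p_{i_1}(x),\ldots,p_{i_l}(x))$ lies in $X(\bfm)$. Taking all walks of
    colour $c$ gives a morphism $X_c \to \prod X(\bfm)$. It is injective,
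    because the remaining $p_t$ are constant on $X_c$. By \eqref{E:count} and
    Zariski's main theorem it is an isomorphism. This proves (a).

    Under the hypothesis of (b) there is only one colour $c$ and one walk, with
    chain $\bfm$, and $X \cong X(\bfm)$. Write $o = o_c$. Intersecting all the
    $K_i$ and $J_i$ with $\hS_c$ gives a closed subvariety of $Z$ of the same
    dimension. So we may assume that $S = \hS_c$, and then $K_i = D_i$. These
    are the subsets defining $Y(\bfm)$, with $o$ in place of $0$.

    We compare the Cartan matrix of $\hS_c$ with the extended Cartan matrix of
    $S_c$. The entries $\langle \alpha_o,\alpha_k^\vee \rangle$ agree, by
    Proposition \ref{P:walk}. Let $k$ be a neighbour of $o$ with $k \neq m_a$
    for some $1 \leq a \leq l$. The root $\alpha_o$ has coefficient $1$ in the
    highest root $\delta_c - \alpha_{m_a}$ of $\hS_c \setminus \{m_a\}$, so it
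    is long there. Hence $\langle \alpha_k,\alpha_o^\vee \rangle = -1$, as in
    the extended matrix. If $l \geq 2$ the two matrices are therefore equal,
    and $Z \cong Y(\bfm)$.

    If $\bfm = (m)$, they can differ only in the entry $\langle
    \alpha_m,\alpha_o^\vee \rangle$. Let $G_0$ be the simply connected group of
    $S_c$. Then $Z = G_0 \times_{P^m} (\mcP_{K_2}/\mcP_{J_2})$, where $K_2 =
    \hS_c \setminus \{m\}$ and $P^m$ acts on the fibre through its Levi
    quotient. The fibre and this action are determined by the Cartan matrix of
    $K_2$ and by the values of its simple roots on the coroots of $S_c$. These
    data do not involve the entry in question, so again $Z \cong Y(\bfm)$.
\end{proof}

\section{Flag varieties}\label{S:flag}

We use two standard facts. By Blanchard's lemma, an action of a connected
algebraic group descends along any proper morphism $f$ with $f_*\mcO = \mcO$
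\cite[Proposition 4.2.1]{BSU13}. By \cite{De77}, the connected automorphism
group of a cominuscule Grassmannian $G_0/P^m$ is the adjoint group
$\overline{G}_0$ of $G_0$.

\begin{lemma}\label{L:homog}
    The variety $X(\bfm)$ is homogeneous under its connected automorphism group
    if and only if, for every positive root $\beta$ of $G_0$, the indices $a$
    with $b_a(\beta) = 1$ are consecutive. In this case $X(\bfm) \cong
    G_0/P^I$, where $I = \{m_1,\ldots,m_l\}$.
\end{lemma}
\begin{proof}
    The projections $X(\bfm) \to G_0/P^{m_a}$ are fibre bundles with connected
    fibres. So $H = \Aut^0 X(\bfm)$ is a subgroup of $(\overline{G}_0)^l$
    containing the diagonal. Its image in two consecutive factors preserves
    incidence, and so is a proper connected subgroup containing the diagonal.
    Since $\mfg_0$ is simple, this image is the diagonal. Hence $H =
    \overline{G}_0$. The orbit of $(e,\ldots,e)$ is the closed subvariety
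    $G_0/P^I$, whose dimension is the number of $\beta$ with some $b_a(\beta) =
    1$. The lemma follows by comparison with \eqref{E:dim}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:flag}]
    Suppose that $G/P$ is a product of two varieties of positive dimension. By
    Blanchard's lemma both are flag varieties of $G$. The highest root then
    occurs twice as a weight of $T_e^*(G/P)$, which is impossible. So by
    Theorem \ref{T:main}, we must list the homogeneous chain varieties.

    Applying Lemma \ref{L:homog} to the simple roots shows that the $m_a$ must
    be distinct. In type $A$ every set of nodes occurs, since the condition
    holds when the nodes are listed in increasing order. The condition always
    holds for $l \leq 2$. Outside type $A$, and up to diagram automorphisms,
    this gives the cominuscule Grassmannians and the varieties displayed in the
    corollary. The only remaining possibility is $l = 3$ in type $D_n$. There
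    the three cominuscule nodes are leaves, and the sum of the simple roots on
    the path from $m_1$ to $m_3$ violates the condition.

    Finally, $X(\bfm)$ has Picard number $l$. If it is isomorphic to a given
    cominuscule Grassmannian, then $l = 1$, and the pair $(\overline{G}_0,m_1)$
    is recovered from the automorphism group and a point stabilizer. The last
    assertion now follows from Theorem \ref{T:main}(b).
\end{proof}

\end{document}
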